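\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\divn}{\operatorname{div}_\nu}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bfseries Sharp Constants in the Normal Approximation\\
of Log-Concave Bilinear Forms}
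\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be independent isotropic log-concave vectors, let
$Z=X^\tp BY/\|B\|_{\HS}$, and put $r=\|B\|_{\HS}^4/\|B\|_{S_4}^4$.
Liu bounded the squared Stein discrepancy of $Z$, and its squared
$2$-Wasserstein distance to $N(0,1)$, by $20/r$. We prove the bounds
$4/r+C/r^2$ and $8/(9r)+C/r^2$ for these two quantities, and the bound
$4/(3r)+C/r^2$ for the relative entropy. All three leading constants are
optimal. For the supremum in the conjecture of Jiang, Lee, and Vempala we
obtain
\[
 \sup_{X,Y}W_2^2\bigl(\mathcal L(\langle X,Y\rangle),N(0,n)\bigr)
 =\frac89+\frac{17473}{1944\,n}+o\Bigl(\frac1n\Bigr),
\]
so the correction term cannot be dropped. Without a correction term, we
replace $20$ by $18$ for the discrepancy and by $9$ for the Wasserstein
distance. The main step is a Cornish--Fisher expansion of $Z$ with
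remainder $O(1/r)$ in every $L^p$. It comes from two exact identities that
couple the moment-map Stein kernels of $X$ and $Y$.
\end{abstract}

\section{Introduction}

The generalized central limit conjecture of Jiang, Lee, and Vempala
\cite{JLV} asserts the boundedness of
\[
 w_n=\sup W_2^2\bigl(\mathcal L(\langle X,Y\rangle),N(0,n)\bigr),
\]
where the supremum is over independent isotropic log-concave
$X,Y\in\R^n$. Liu \cite{Liu} deduced $w_n\le20$ from two estimates of
Letwin \cite{Letwin}, as a case of a theorem on bilinear forms. For
independent isotropic log-concave $X\in\R^m$, $Y\in\R^n$ and
$0\ne B\in\R^{m\times n}$, write
\begin{equation}\label{eq:setup}
 Z=\frac{X^\tp BY}{\|B\|_{\HS}},\qquad
 r=r_4(B)=\frac{(\Tr B^\tp B)^2}{\Tr((B^\tp B)^2)},\qquad
 \gamma=\E Z^3 .
\end{equation}
Let $\mathsf S(Z)$, $W_p(Z)$ and $D(Z)$ be the Stein discrepancy, the
$p$-Wasserstein distance and the relative entropy of the law of $Z$ with
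respect to $N(0,1)$. Liu's theorem is
$W_2^2(Z)\le\mathsf S^2(Z)\le20/r$. He showed that the order $1/r$ is
correct, and left the constant open.

We prove that, with $C$ universal,
\begin{equation}\label{eq:intro-main}
\begin{gathered}
 \mathsf S^2(Z)\le\min\Bigl\{\frac{18}r,\ \frac4r+\frac C{r^2}\Bigr\},
 \qquad
 W_2^2(Z)\le\min\Bigl\{\frac9r,\ \frac8{9r}+\frac C{r^2}\Bigr\},\\
 D(Z)\le\frac4{3r}+\frac C{r^2}.
\end{gathered}
\end{equation}
None of the constants $4$, $8/9$, $4/3$ can be lowered. It is natural to
ask whether $W_2^2(Z)\le8/(9r)$ always holds. It does not:
\begin{equation}\label{eq:intro-wn}
 w_n=\frac89+\frac{17473}{1944\,n}+o\Bigl(\frac1n\Bigr),
\end{equation}
and products of centered exponentials attain $w_n$ up to $o(1/n)$.

These results rest on an expansion. If $G\sim N(0,1)$ is coupled
monotonically with $Z$, then for every finite $p$
\begin{equation}\label{eq:intro-cf}
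 \Bigl\|Z-G-\frac\gamma6(G^2-1)\Bigr\|_p\le\frac{C_p}r,
 \qquad |\gamma|\le\frac4{\sqrt r}.
\end{equation}
In particular, if $\gamma=0$, as happens when $X$ or $Y$ is symmetric,
the rate itself improves, from $W_2(Z)=O(r^{-1/2})$ to
$W_p(Z)\le C_p/r$.

There are three steps in the proof of \eqref{eq:intro-cf}. First, the $L^2$
estimates of Letwin and Liu for the moment-map Stein kernel are extended
to every $L^p$. Second, we use the kernels of both vectors. The scalar
Stein kernel of $Z$ is $\E[Q\mid Z]$, where
$Q=X^\tp B\tau_YB^\tp X$ and $\|B\|_{\HS}=1$. An integration by parts in
$X$ relates $Q-1$ to a variable $R$ of mean $\gamma/4$. An integration by
parts in $Y$, in which the third derivatives of the moment potential
cancel, shows that $\E[R\mid Z]$ is constant up to $O(1/r)$. Third,
one-dimensional inequalities turn the resulting expansion of the Stein
kernel into an expansion of the transport map.

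\subsection{Related literature}

The closest work is \cite{Liu}. We take from it the variable $Q$, the
second-moment identities \eqref{eq:liu}, and the Gaussian and exponential
test cases. Moment measures are due to Cordero-Erausquin and Klartag
\cite{CEK}. Their Hessian metric was studied by Kolesnikov
\cite{Kolesnikov} and Klartag \cite{Klartag}, and Fathi \cite{Fathi} used
them to construct Stein kernels. By this method Chen and Klartag \cite{CK}
proved the sharp thin-shell inequality and the bound
$\|\E Y^{\otimes3}\|_{\HS}^2\le4n$, and Letwin \cite{Letwin} proved the
sharp variance bound for all quadratic forms. Our bound on $\gamma$ is a
weighted form of the Chen--Klartag argument.

For sums of independent identically distributed variables, expansions of
transport distances are due to Rio \cite{Rio} and Bobkov \cite{Bobkov},
and expansions of entropy to Bobkov, Chistyakov, and G\"otze \cite{BCG}.
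Our leading coefficients agree with theirs, although here the
coordinates of each vector may be dependent. Iterated integration by parts
gives optimal rates on Wiener chaos \cite{NP}. For the marginal of one
log-concave vector in a uniformly random direction, Hu \cite{Hu} proved
that the mean $W_1$ error is $O(1/n)$. That result conditions on the
direction, whereas we average over a general log-concave direction, so
neither statement contains the other.

Lemma~\ref{lem:cz} adapts the obstacle method by which Ouyang, Spector,
and Stockdale \cite{OSS} obtained dimension-free weak-type estimates; see
also \cite{CJLL}, and \cite{BS} for the underlying decomposition.
Lemma~\ref{lem:transport}(a) improves, on the line, the inequality
$W_2\le\mathsf S$ of Ledoux, Nourdin, and Peccati \cite{LNP}.
Lemma~\ref{lem:transport}(b) is a static version of the synchronous
coupling of diffusions; compare \cite{FM}.

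\paragraph{Dependency and scope.}
Letwin's two estimates are rederived below, by his argument, so
\eqref{eq:intro-main} and \eqref{eq:intro-cf} do not depend on a preprint.
The same is true of $8/9+c/n\le w_n\le8/9+C/n$ for large $n$. The upper
bound with the exact second coefficient in \eqref{eq:intro-wn} uses the
Kannan--Lov\'asz--Simonovits (KLS) conjecture, proved in the recent
preprints \cite{BKL,BaK}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and lists the cited results.
Section~\ref{sec:moments} contains the $L^p$ estimates, and
Section~\ref{sec:line} the one-dimensional lemmas.
Section~\ref{sec:main} proves \eqref{eq:intro-main} and
\eqref{eq:intro-cf}. Sharpness and \eqref{eq:intro-wn} are treated in
Section~\ref{sec:sharp}, and Section~\ref{sec:end} says what remains open.

\section{Preliminaries and quantitative estimates}\label{sec:prelim}

The constants $c,C$ and those implicit in $O(\cdot)$ are universal, unless
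a subscript indicates a dependence. For a random variable $\xi$ we write
$\xi=\OO(s)$ if $\|\xi\|_p\le C_ps$ for every finite $p$. Such bounds
multiply and are preserved by conditional expectation. The standard normal
density is $\varphi$, and $\He_k$ are the monic Hermite polynomials.

\subsection{Scalar Stein kernels}

Call a real random variable $Z$ \emph{admissible} if it is centered, has
all moments, and has a lower semicontinuous density $\varrho$ whose
positivity set is an interval. On this interval put
\[
 \omega(z)=\int_z^\infty s\varrho(s)\dd s,\qquad
 \kappa_Z=\omega/\varrho,\qquad \kappa=\kappa_Z(Z).
\]
By Fubini's theorem,
\begin{equation}\label{eq:stein}
 \E[Zf(Z)]=\E[\kappa f'(Z)]
\end{equation}
whenever $f\in C^1$ and $f'$ has polynomial growth. The \emph{test
functions}, by which we mean those $f$ with $f'\in C_c^\infty(\R)$,
already determine the Stein kernel $\kappa_Z$. If $\Var Z=1$, then
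$\mathsf S^2(Z)=\E(\kappa-1)^2$. Since $\E[Z\mid Z>z]$ increases with $z$,
and likewise for $-Z$,
\begin{equation}\label{eq:omega}
 \omega(z)\ge\E Z_+\,\Prob(Z>z)\quad(z\ge0),\qquad
 \omega(z)\ge\E Z_+\,\Prob(Z<z)\quad(z\le0).
\end{equation}
The variable in \eqref{eq:setup} is admissible, because given $X$ it is
almost surely centered, log-concave and nondegenerate.

\subsection{The regular moment-map model}

An isotropic law $e^{-V(y)}\dd y$ is \emph{regular} if
$V\in C^\infty(\R^n)$ and $\nabla^2V\succeq\lambda_0I$ for some
$\lambda_0>0$. Every isotropic log-concave law is a limit of regular ones,
weakly and in all moments. Indeed, one may convolve with a narrow
Gaussian, multiply by a wide Gaussian, and return to isotropic position.

Let $Y$ be regular. By \cite{CEK} there is a convex $\psi$ such that
$\nabla\psi$ pushes the probability measure $\nu=e^{-\psi(x)}\dd x$ to the
law of $Y$. Its Hessian $H=\nabla^2\psi$ is bounded on $\R^n$; see
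\cite{Klartag} and \cite[Corollary~2.4 and its proof]{Fathi}. The equation
\begin{equation}\label{eq:ma}
 \log\det H=V(\nabla\psi)-\psi
\end{equation}
is therefore locally uniformly elliptic, $\psi$ is smooth, and
$\nabla\psi$ is a diffeomorphism of $\R^n$. We realize $Y$ as $\nabla\psi$
on $(\R^n,\nu)$, and also write $\tau_Y$ for $H$. Derivatives of functions
on this space are taken in $x$. For a smooth vector field $F$, put
$\divn F=\operatorname{div}F-\langle Y,F\rangle$. A cutoff argument gives
\begin{equation}\label{eq:ibp}
 \E\divn F=0\qquad\text{if $F$ and $\divn F$ are integrable.}
\end{equation}
Thus $\E[Y\phi(Y)]=\E[H(\nabla\phi)(Y)]$, which is Fathi's Stein identity,
and $\E H=I$.

The weighted manifold $(\R^n,H,\nu)$ has generator and carr\'e du champ
\[
 Lg=\Tr(H^{-1}\nabla^2g)-\langle(\nabla V)(Y),\nabla g\rangle,\qquad
 \Gamma(g)=\langle H^{-1}\nabla g,\nabla g\rangle .
\]
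One has $\Gamma(Y_i,Y_j)=H_{ij}$, and $LY_i=-Y_i$ by differentiating
\eqref{eq:ma}. In the coordinate $y=\nabla\psi(x)$ the metric is $H^{-1}$,
which is bounded below on all of $\R^n$. Hence the manifold is complete,
and the usual cutoffs $\chi_k=\chi(Y/k)\uparrow1$ satisfy
$\|\Gamma(\chi_k)\|_\infty\to0$. This is why we use targets of full
support, in place of the compactly supported ones in \cite{Liu,Letwin}.

The Bakry--\'Emery curvature is at least $1/2$
\cite[Section~4]{Kolesnikov}. The Brascamp--Lieb inequality and the
Bakry--\'Emery theory \cite[Sections~4.7, 4.9 and~5.7]{BGL} give
\begin{equation}\label{eq:be}
 \Var g\le\E\Gamma(g),\qquad \Ent(g^2)\le4\E\Gamma(g),\qquad
 \Gamma(e^{sL}g)\le\frac{e^{sL}(g^2)}{2s}
\end{equation}
for smooth $g\in L^2(\nu)$ and $s>0$.

\subsection{Inequalities for log-concave vectors}

\begin{theorem}[Cited inequalities]\label{thm:cited}
Let $Y$ be a log-concave vector with a density, and let $P$ be a nonzero
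polynomial, evaluated at $Y$.
\begin{enumerate}
\item[(a)] \textup{\cite{CW}} If $\deg P\le2$, then
$\|P\|_p\le C_p\|P\|_1$ and $\Prob(|P|\le s\|P\|_1)\le C\sqrt s$.
\item[(b)] \textup{\cite{BK}} If $\E\nabla P=0$, then
$\Var P\le\sum_i\|\partial_iP\|_{H^{-1}}^2$, where
\[
 \|u\|_{H^{-1}}=\sup\{\E[u\,\phi(Y)]:\phi\in C_c^\infty,\
 \E|\nabla\phi(Y)|^2\le1\}.
\]
\item[(c)] \textup{\cite{BKL,BaK}} If $Y$ is isotropic, then
$\Var P\le C\,\E|\nabla P|^2$.
\end{enumerate}
\end{theorem}

Part (c) is used only in Lemma~\ref{lem:cumulants}. By part (a), the
variable in \eqref{eq:setup} satisfies $Z=\OO(1)$ and $\E Z_+\ge c$.

\section{Moment bounds for moment-map Stein kernels}\label{sec:moments}

For regular $Y$ and a deterministic matrix $A\succeq0$, define
\begin{gather*}
 h_A=\|A^{1/2}HA^{1/2}\|_{\HS},\qquad t_A=(AY)^\tp H(AY),\\
 q_A=Y^\tp AY,\qquad f_A=\Tr(AH),\qquad \delta_A=q_A-f_A .
\end{gather*}
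These variables have all moments, since $H$ is bounded. Moreover,
\begin{equation}\label{eq:Lq}
 \E q_A=\E f_A=\Tr A,\qquad Lq_A=-2\delta_A,\qquad \Gamma(q_A)=4t_A .
\end{equation}
In the proofs we may assume $A\succ0$, by continuity, and we drop the
subscript $A$.

\subsection{The matrix energy}

\begin{lemma}[Moments of the matrix energy]\label{lem:h}
One has $\E h_A^2\le2\|A\|_{\HS}^2$, and $\|h_A\|_p\le p\|A\|_{\HS}$ for
$p\ge2$.
\end{lemma}

\begin{proof}
The first bound and its proof are from \cite{Letwin}, and from \cite{CK}
when $A=I$. Differentiating \eqref{eq:ma} twice gives
\[
 LH=-H+H(\nabla^2V)(Y)H+\mathcal Q,\qquad
 \mathcal Q_{ij}=\Tr(H^{-1}\partial_iH\,H^{-1}\partial_jH).
\]
Let $d=\sum_{i,j}\Gamma\bigl((A^{1/2}HA^{1/2})_{ij}\bigr)$, so that
$\Gamma(h)\le d$. By the convexity of $V$,
\[
 \tfrac12L(h^2)=\Tr(AHA\,LH)+d\ge-h^2+\Tr(AHA\mathcal Q)+d .
\]
The last two terms are invariant under linear changes of $x$, with $A$
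transforming like $H^{-1}$. At a given point we may thus take $H=I$ and
$A=\operatorname{diag}(a_i)$. There
$\Tr(AHA\mathcal Q)=\sum a_i^2\psi_{ijk}^2\ge\sum a_ia_j\psi_{ijk}^2=d$.
Hence
\begin{equation}\label{eq:subharmonic}
 \tfrac12L(h^2)\ge-h^2+2d .
\end{equation}
Integrate against $\chi_k^2$. As $h$ is bounded, this gives
$2\E[\chi_k^2d]\le\E h^2+o(1)(\E[\chi_k^2d])^{1/2}$, so
$2\E d\le\E h^2$. The Poincar\'e inequality in \eqref{eq:be}, applied
entrywise, gives $\E h^2-\|A\|_{\HS}^2\le\E d$. The first bound follows.

Next integrate \eqref{eq:subharmonic} against $\chi_kh^{p-2}$, use
$d\ge\Gamma(h)$, and let $k\to\infty$. The cutoff term vanishes because
$\E\Gamma(h)<\infty$, and we obtain $p\,\E[h^{p-2}\Gamma(h)]\le\E h^p$. The
logarithmic Sobolev inequality for $h^{p/2}$ now yields
$\Ent(h^p)\le p\,\E h^p$, that is,
$\frac{\mathrm d}{\mathrm dp}\log\|h\|_p\le1/p$. Therefore
$\|h\|_p\le\frac p2\|h\|_2$.
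\end{proof}

\begin{corollary}[Quadratic and cubic moments]\label{cor:low}
Let $Y$ be any isotropic log-concave vector. For symmetric $A$ one has
Letwin's inequality
\begin{equation}\label{eq:letwin}
 \Var(Y^\tp AY)\le8\|A\|_{\HS}^2 .
\end{equation}
In every orthonormal basis, the matrix
$\mathsf m_{ij}=\sum_k(\E Y_iY_jY_k)^2$ has operator norm at most $4$.
\end{corollary}

\begin{proof}
We may assume that $Y$ is regular and $A$ is invertible. The vector
$\tilde Y=|A|^{1/2}Y$ has Stein kernel $|A|^{1/2}H|A|^{1/2}$, and
$Y^\tp AY=\tilde Y^\tp\operatorname{sgn}(A)\tilde Y$.
Theorem~\ref{thm:cited}(b), the Stein identity and Cauchy--Schwarz bound
the variance by $4\sum_i\|\tilde Y_i\|_{H^{-1}}^2\le4\E h_{|A|}^2$. This
proves \eqref{eq:letwin}.

The Stein identity gives $\E Y_iY_jY_k=\E[H_{ij}Y_k]+\E[H_{ik}Y_j]$.
Comparing the three cyclic versions, we find
\begin{equation}\label{eq:third}
 \E Y_iY_jY_k=2\E[H_{ij}Y_k].
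\end{equation}
By Bessel's inequality, $\mathsf m_{ij}\le4\Var H_{ij}$. For $a_i\ge0$,
Lemma~\ref{lem:h} therefore gives
\[
 \sum a_ia_j\mathsf m_{ij}
 \le4\bigl(\E h_{\operatorname{diag}(a)}^2-|a|^2\bigr)\le4|a|^2 .
\]
This suffices, since $\mathsf m$ is symmetric with nonnegative entries.
\end{proof}

\subsection{Trace observables}

To treat $\delta_A$ we use a second diffusion with invariant measure
$\nu$, namely $\mathcal Aw=\divn(A\nabla w)$. It is essentially
self-adjoint on $C_c^\infty$, so its domain is
$\{w\in L^2:\mathcal Aw\in L^2\}\subset W^{2,2}_{\rm loc}$. It has a
spectral gap because $\nu$ is log-concave; the size of the gap plays no
role. The integrated Bochner formula reads
\begin{equation}\label{eq:bochner}
\begin{gathered}
 \E[\mathcal Aw_1\,\mathcal Aw_2]=\E\,\mathcal B(w_1,w_2),\\
 \mathcal B(w_1,w_2)=\Tr(A\nabla^2w_1A\nabla^2w_2)
   +\langle HA\nabla w_1,A\nabla w_2\rangle .
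\end{gathered}
\end{equation}
The form $\mathcal B$ is pointwise nonnegative, and \eqref{eq:bochner}
extends to the domain by closure. Write $\mathcal B(w)=\mathcal B(w,w)$.

\begin{lemma}[Bochner's formula in $L^p$]\label{lem:cz}
For $2\le p<\infty$ and $\phi$ in the domain of $\mathcal A$,
$\|\mathcal A\phi\|_p\le C_p\|\mathcal B(\phi)^{1/2}\|_p$.
\end{lemma}

\begin{proof}
For $g\in L^2$ let $w_g$ solve $-\mathcal Aw_g=g-\E g$. The map
$g\mapsto\mathcal B(w_g)^{1/2}$ is sublinear, and has norm at most one on
$L^2$ by \eqref{eq:bochner}. We show that it is of weak type $(1,1)$.

Let $\E g=0$ and $\lambda>0$. The convex functional
\[
 b\longmapsto\tfrac12\E\langle A\nabla b,\nabla b\rangle
 +\lambda\E|b|-\E[gb]
\]
is continuous and coercive on $H^1(\nu)$. A minimizer $b$ satisfies
$-\mathcal Ab+g_0=g$, where $|g_0|\le\lambda$, and
$g_0=\lambda\operatorname{sgn}b$ on $\Omega=\{b\ne0\}$. In particular $b$
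lies in the domain. Hence $\nabla b$ and $\nabla^2b$ vanish almost
everywhere off $\Omega$, and there $g_0=g$ and
$\mathcal B(w_g)=\mathcal B(w_{g_0})$.

Test the equation against $\max\{-1,\min\{1,b/s\}\}$ and let
$s\downarrow0$. The gradient term is nonnegative, so
$\lambda\nu(\Omega)\le\E[|g|\mathbf 1_\Omega]$. It follows that
$\|g_0\|_1\le\|g\|_1$ and $\|g_0\|_2^2\le\lambda\|g\|_1$. Thus
\[
 \nu\bigl(\mathcal B(w_g)>\lambda^2\bigr)
 \le\nu(\Omega)+\lambda^{-2}\|g_0\|_2^2\le2\|g\|_1/\lambda .
\]
For uncentered $g$ the same holds with $4$ in place of $2$.

Marcinkiewicz interpolation gives
$\|\mathcal B(w_g)^{1/2}\|_{p'}\le C_p\|g\|_{p'}$, where $p'=p/(p-1)$. For
every $g\in L^2$ we conclude from \eqref{eq:bochner} that
\[
 |\E[g\,\mathcal A\phi]|=|\E\,\mathcal B(\phi,w_g)|
 \le C_p\|\mathcal B(\phi)^{1/2}\|_p\|g\|_{p'} .\qedhere
\]
\end{proof}

\begin{theorem}[Trace bounds]\label{thm:trace}
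For regular $Y$ and $A\succeq0$, each of
\[
 h_A,\quad q_A-\Tr A,\quad f_A-\Tr A,\quad \delta_A,\quad \sqrt{t_A}
\]
is $\OO(\|A\|_{\HS})$. Moreover, $\Var(q_A+f_A)\le20\|A\|_{\HS}^2$.
\end{theorem}

\begin{proof}
For $h$ this is Lemma~\ref{lem:h}. For $q_0=q-\Tr A$ it follows from
\eqref{eq:letwin} and Theorem~\ref{thm:cited}(a). The potential $\psi$ is
in $L^2(\nu)$, with $\mathcal A\psi=-\delta$ and $\mathcal B(\psi)=h^2+t$.
By Lemma~\ref{lem:cz}, for $p\ge2$,
\[
 \|\delta\|_p\le C_p\bigl(\|h\|_p+\|\sqrt t\|_p\bigr).
\]
By \eqref{eq:Lq},
$q_0=\int_0^\infty e^{-\lambda s}e^{sL}(\lambda q_0+2\delta)\dd s$ for
every $\lambda>0$. The gradient bound in \eqref{eq:be}, which is used in
\cite{Fathi} for linear functions, gives
\[
 \|\sqrt t\|_p\le C\bigl(\lambda^{1/2}\|q_0\|_p
 +\lambda^{-1/2}\|\delta\|_p\bigr).
\]
All these norms are finite. Taking $\lambda$ large in terms of $p$, we
obtain the bounds for $\delta$ and $\sqrt t$, and hence for
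$f-\Tr A=q_0-\delta$.

Finally, \eqref{eq:bochner} and \eqref{eq:Lq} give the identities of
\cite{Liu},
\begin{equation}\label{eq:liu}
 \E\delta^2=\E h^2+\E t,\qquad \Cov(q,\delta)=2\E t .
\end{equation}
Also $\Var q\le4\E t$ by \eqref{eq:be}. Since $q+f=2q-\delta$,
\[
 \Var(q+f)=4\Var q-7\E t+\E h^2\le\tfrac94\Var q+\E h^2
 \le20\|A\|_{\HS}^2 .\qedhere
\]
\end{proof}

\section{Stein kernels and transport on the line}\label{sec:line}

Under the Gaussian law, only constants are orthogonal to every
$f'(G)-Gf(G)$. We need a stable form of this fact.

\begin{lemma}[Approximate constancy]\label{lem:ode}
Let $Z$ be admissible with $\E Z_+\ge c$. Let $\alpha,\beta$ be functions
of $Z$ with all moments, and suppose that
$\E[\alpha f'(Z)]=\E[\beta f(Z)]$ for every test function $f$. Then, for
$1<p<\infty$,
\[
 \|\alpha-\E\alpha\|_p\le C_p\Bigl(\|Z\alpha-\beta\|_p
 +\|(1+|Z|)(\kappa-1)\|_{2p}\,\|\beta\|_{2p}\Bigr).
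\]
\end{lemma}

\begin{proof}
The hypothesis gives $\E\beta=0$ and
$\alpha(z)\varrho(z)=\int_z^\infty\beta\varrho$ almost everywhere. Put
$\xi(z)=\omega(z)^{-1}\int_z^\infty\beta\varrho$. Then
\[
 \alpha=\kappa_Z\xi,\qquad \xi'=(z\xi-\beta)\varrho/\omega .
\]
For $z\ge0$ use the variable $s=\Prob(Z>z)\in(0,s_0]$, where
$s_0=\Prob(Z>0)$. By \eqref{eq:omega},
\[
 |\xi(z)|\le\frac1{cs}\int_0^s|\beta|\dd s',\qquad
 |\xi(z)-\xi(0)|\le\frac1c\int_s^{s_0}|Z\xi-\beta|\,\frac{\dd s'}{s'},
\]
where the integrands are regarded as functions of $s'$. The half-line
$z\le0$ is treated in the same way. Hardy's inequality and its dual give
$\|\xi\|_{2p}\le C_p\|\beta\|_{2p}$ and
$\|\xi-\xi(0)\|_p\le C_p\|Z\xi-\beta\|_p$. In the second estimate replace
$\xi$ by $\alpha$ on both sides. The error $\alpha-\xi=(\kappa-1)\xi$ is
controlled by H\"older's inequality and the first estimate. Finally,
$\|\alpha-\E\alpha\|_p\le2\|\alpha-\xi(0)\|_p$.
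\end{proof}

Write an admissible variable as $Z=T(G)$, with $T$ increasing. The map $T$
is locally Lipschitz, because $\varrho$ is locally bounded below. Set
\[
 u=T',\qquad U(x)=\frac1{\varphi(x)}\int_x^\infty T\varphi>0 .
\]
Since $\varrho(T)u=\varphi$ and $\omega(T)=U\varphi$, and since
$(\He_{k-1}\varphi)'=-\He_k\varphi$, we have
\begin{equation}\label{eq:uU}
 \kappa=u(G)U(G),\qquad
 T=\sum_{k\ge1}c_k\He_k\ \Longrightarrow\ U=\sum_{k\ge1}c_k\He_{k-1}.
\end{equation}
From now on we omit the argument $G$. By Tonelli's theorem,
\begin{equation}\label{eq:TU}
 \E[Tg]=\E[Ug']
\end{equation}
for nondecreasing, locally Lipschitz, square-integrable $g$, and hence for
differences of such functions.

\begin{lemma}[Transport by Stein kernels]\label{lem:transport}
\leavevmode
\begin{enumerate}
\item[(a)] If $Z$ is admissible with variance one, then
$W_2^2(Z)\le\frac12\mathsf S^2(Z)$.
\item[(b)] If $Z=T(G)$ and $Z^*=T^*(G)$ are admissible, with $T,T^*$
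increasing and with kernels $\kappa,\kappa^*$, then for $p\ge2$
\[
 \|Z-Z^*\|_p\le\sqrt{p-1}\,\|\sqrt\kappa-\sqrt{\kappa^*}\|_p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\E u=\E U=c_1\in(0,1]$, $\E[uU]=1$ and $W_2^2(Z)=2-2c_1$. By
\eqref{eq:uU},
\[
 \Var U=\sum_{k\ge2}(k-1)!\,c_k^2\le\tfrac12(1-c_1^2).
\]
Cauchy--Schwarz gives $\E[\kappa U]=\E[uU^2]\ge(\E[uU])^2/\E u=1/c_1$.
Consequently
\[
 \E\Bigl[\kappa\Bigl(U-\frac{c_1}2\Bigr)\Bigr]\ge\frac{2-c_1^2}{2c_1},
 \qquad
 \E\Bigl(U-\frac{c_1}2\Bigr)^2\le\frac{2-c_1^2}4 .
\]
A second use of Cauchy--Schwarz gives $\E\kappa^2\ge2c_1^{-2}-1$. Hence
$\frac12\mathsf S^2(Z)\ge c_1^{-2}-1\ge2-2c_1$.

(b) By the arithmetic--geometric mean inequality,
\[
 (u-u^*)(U-U^*)=\kappa+\kappa^*-uU^*-u^*U
 \le(\sqrt\kappa-\sqrt{\kappa^*})^2 .
\]
Let $g=(p-1)\int_0^{T-T^*}\min\{|s|,k\}^{p-2}\dd s$. Its derivative is
bounded by a multiple of $u+u^*$, so \eqref{eq:TU} applies to $g$ for both
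$T$ and $T^*$. Subtracting and letting $k\to\infty$, we get
\[
 \E|Z-Z^*|^p\le(p-1)\,
 \E\bigl[|Z-Z^*|^{p-2}(\sqrt\kappa-\sqrt{\kappa^*})^2\bigr].
\]
H\"older's inequality finishes the proof.
\end{proof}

\section{Normal approximation for log-concave bilinear forms}
\label{sec:main}

\begin{theorem}[Sharp normal approximation]\label{thm:main}
Let $X\in\R^m$ and $Y\in\R^n$ be independent isotropic log-concave
vectors, let $0\ne B\in\R^{m\times n}$, and define $Z,r,\gamma$ by
\eqref{eq:setup}. Let $\kappa=\kappa_Z(Z)$, and couple $G\sim N(0,1)$
monotonically with $Z$.
\begin{enumerate}
\item[(i)] $\mathsf S^2(Z)\le18/r$ and $W_2^2(Z)\le9/r$.
\item[(ii)] $|\gamma|\le4\|B\|_{S_3}^3/\|B\|_{\HS}^3\le4/\sqrt r$.
\item[(iii)] For $1\le p<\infty$,
\[
 \Bigl\|\kappa-1-\frac\gamma2Z\Bigr\|_p\le\frac{C_p}r,\qquad
 \Bigl\|Z-G-\frac\gamma6(G^2-1)\Bigr\|_p\le\frac{C_p}r .
\]
In particular, $W_p(Z)=\frac{|\gamma|}6\|G^2-1\|_p+O_p(1/r)$.
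\item[(iv)] With universal implied constants,
\[
 \boxed{\ \mathsf S^2(Z)=\frac{\gamma^2}4+O(r^{-2}),\quad
 W_2^2(Z)=\frac{\gamma^2}{18}+O(r^{-2}),\quad
 D(Z)=\frac{\gamma^2}{12}+O(r^{-2}).\ }
\]
\end{enumerate}
\end{theorem}

Parts (i), (ii) and (iv) give \eqref{eq:intro-main}. Throughout the proof
we normalize $\|B\|_{\HS}=1$. Then $A=B^\tp B$ and $A'=BB^\tp$ have trace
one and Hilbert--Schmidt norm $r^{-1/2}$.

\subsection{Two identities}

Suppose that $X$ and $Y$ are regular, and realize them on the product of
their source spaces. Put
\begin{gather*}
 M=B\tau_YB^\tp,\qquad N=B^\tp\tau_XB,\qquad
 Q=X^\tp MX,\qquad Q'=Y^\tp NY,\\
 J=\Tr(N\tau_Y),\qquad R=(MX)^\tp\tau_X(BY),\qquad
 \Theta=(MX)^\tp\tau_X(MX).
\end{gather*}

\begin{proposition}[Coupled integration by parts]\label{prop:identities}
One has $\kappa=\E[Q\mid Z]=\E[Q'\mid Z]$. For every test function $f$,
evaluated at $Z$,
\begin{align}
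 \E[(Q-1)Q'f']&=\E\bigl[(Z(Q-1)-2R)f\bigr],\label{eq:I}\\
 \E[Rf']&=\E\bigl[(ZR-\Theta-(Q-1)(Q'-J))f\bigr].\label{eq:II}
\end{align}
Each of $Q-1$, $Q'-1$, $Q'-J$, $R$ and $\sqrt\Theta$ is $\OO(r^{-1/2})$.
\end{proposition}

\begin{proof}
Fix $Y$, and differentiate in the source coordinates of $X$ along the
constant vector $w=BY$. Then $\partial_wZ=Q'$, $\partial_wQ=2R$ and
$\divn w=-Z$. Applying \eqref{eq:ibp} to $f(Z)w$ gives
$\kappa=\E[Q'\mid Z]$, and the formula with $Q$ follows by symmetry.
Applying it to $(Q-1)f(Z)w$ gives \eqref{eq:I}.

Now fix $X$ and work in the source coordinates of $Y$, with potential
$\psi$. Consider the constant field $v=B^\tp X$ and the field $W=NY$. We
have $Q=v^\tp\tau_Yv$ and $R=v^\tp\tau_YW$. Therefore
\begin{gather*}
 \partial_vZ=Q,\qquad \partial_WZ=R,\qquad
 \divn v=-Z,\qquad \divn W=J-Q',\\
 \partial_vR=\nabla^3\psi(v,v,W)+v^\tp\tau_YN\tau_Yv
 =\partial_WQ+\Theta .
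\end{gather*}
It follows that
\[
 \divn\bigl(f(Z)(Rv-(Q-1)W)\bigr)
 =Rf'+\bigl(\Theta-ZR+(Q-1)(Q'-J)\bigr)f .
\]
No third derivative remains. The field and its divergence are bounded by
polynomials in $|X|$ and $|Y|$, so \eqref{eq:ibp} gives \eqref{eq:II}.

Theorem~\ref{thm:trace} for $Y$ shows that $\|M\|_{\HS}=h_A$ and
$\Tr M-1=f_A-1$ are $\OO(r^{-1/2})$. Given $Y$, the matrix $M\succeq0$ is
deterministic, and the same theorem for $X$ bounds the conditional $L^p$
norms of $Q-\Tr M$ and $\sqrt\Theta=\sqrt{t_M}$ by $C_p\|M\|_{\HS}$. This
proves the estimates for $Q-1$ and $\sqrt\Theta$. Exchanging the two
vectors proves those for $Q'-1$ and $Q'-J=\delta_N$. Lastly,
$R^2\le\Theta Q'$ by Cauchy--Schwarz.
\end{proof}

\subsection{Explicit bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
First let $X,Y$ be regular. We have
\[
 Q-1=(q_{A'}(X)-1)+(f_A(Y)-1)+\Xi,\qquad
 \Xi=\langle XX^\tp-I,\,B(\tau_Y-I)B^\tp\rangle_{\HS}.
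\]
The variable $\Xi$ has conditional mean zero given either vector. By
\eqref{eq:letwin} and Lemma~\ref{lem:h},
$\E\Xi^2\le8(\E h_A^2-\|A\|_{\HS}^2)\le8/r$. Decompose $Q'-1$ in the same
way, with last term $\Xi'$, and average:
\[
 \frac{Q+Q'}2-1=\frac{(q_{A'}+f_{A'})(X)-2}2+\frac{(q_A+f_A)(Y)-2}2
 +\frac{\Xi+\Xi'}2 .
\]
The three terms are orthogonal. By Theorem~\ref{thm:trace}, their variances
add up to at most $(5+5+8)/r$. Thus
\[
 |\E[Zf(Z)-f'(Z)]|\le\sqrt{18/r}\,\|f'(Z)\|_2
\]
for every test function $f$. This inequality passes to limits of regular
laws. By \eqref{eq:stein} and the density of $C_c^\infty$ in $L^2$, it says
that $\mathsf S^2(Z)\le18/r$. Now apply Lemma~\ref{lem:transport}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Rotate $X$ and $Y$ so that $Z=\sum_is_iX_iY_i$ with $s_i>0$. Then
\[
 \gamma=\sum_{i,j,k}s_is_js_k\,\E[X_iX_jX_k]\,\E[Y_iY_jY_k].
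\]
With $a_i=s_i^{3/2}$, we have $s_is_js_k\le(a_ia_j+a_ja_k+a_ka_i)/3$.
Corollary~\ref{cor:low} gives
\[
 \sum s_is_js_k(\E Y_iY_jY_k)^2\le\sum a_ia_j\mathsf m_{ij}\le4\sum s_i^3,
\]
and likewise for $X$. By Cauchy--Schwarz, used twice,
$|\gamma|\le4\sum s_i^3\le4(\sum s_i^4)^{1/2}$.
\end{proof}

\subsection{Expansion of the kernel and of the transport map}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
First let $X,Y$ be regular. By Proposition~\ref{prop:identities},
$\kappa-1=\OO(r^{-1/2})$. Lemma~\ref{lem:ode} therefore gives
$\alpha-\E\alpha=\OO(1/r)$ whenever $\beta=\OO(r^{-1/2})$ and
$Z\alpha-\beta=\OO(1/r)$.

Conditioned on $Z$, identity \eqref{eq:II} has this form with
$\alpha=\E[R\mid Z]$. Taking $f=1$ in \eqref{eq:I} and $f(z)=z^2$ in
\eqref{eq:stein}, we find $2\E R=\E[Z\kappa]=\gamma/2$. Hence
\begin{equation}\label{eq:R}
 \E[R\mid Z]=\gamma/4+\OO(1/r).
\end{equation}

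Let $\mathcal E=\kappa-1-\gamma Z/2$. It is centered, and is
$\OO(r^{-1/2})$. Applied to $zf(z)$, the identity \eqref{eq:stein} reads
$\E[Z\kappa f']=\E[(Z^2-\kappa)f]$. Subtract $\gamma/2$ times this from
\eqref{eq:I}. We obtain $\E[\alpha f']=\E[\beta f]$ with
\begin{align*}
 \alpha&=\mathcal E+\E[(Q-1)(Q'-1)\mid Z]-\tfrac\gamma2Z(\kappa-1)
   =\mathcal E+\OO(1/r),\\
 \beta&=Z\mathcal E+\tfrac\gamma2\kappa-2\E[R\mid Z]
   =Z\mathcal E+\OO(1/r),
\end{align*}
where we used \eqref{eq:R}. A second application of Lemma~\ref{lem:ode}
gives $\mathcal E=\OO(1/r)$. Equivalently, for $p>1$ and all test
functions,
\[
 \bigl|\E[Zf(Z)-(1+\gamma Z/2)f'(Z)]\bigr|\le C_pr^{-1}\|f'(Z)\|_{p'} .
\]
In this form the estimate passes to arbitrary $X,Y$. Regularity is not
assumed in the rest of this section.

Lemma~\ref{lem:transport}(b) with $Z^*=G$ gives $Z=G+\OO(r^{-1/2})$, so
$\kappa=1+\gamma G/2+\OO(1/r)$. We next compare $Z$ with a centered
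lognormal variable. Put $a=\gamma/3$ and
\begin{equation}\label{eq:lognormal}
 T^*(x)=\frac{e^{ax-a^2/2}-1}a=\sum_{k\ge1}\frac{a^{k-1}}{k!}\He_k(x),
\end{equation}
with $T^*(x)=x$ if $a=0$. Then $u^*=e^{aG-a^2/2}$ and
$U^*=\int_0^1e^{saG-s^2a^2/2}\dd s$. Since $|a|\le4/3$,
\[
 \kappa^*=1+\tfrac32aG+\OO(a^2),\qquad 1/\kappa^*=\OO(1),\qquad
 T^*=G+\tfrac a2(G^2-1)+\OO(a^2).
\]
Hence
$|\sqrt\kappa-\sqrt{\kappa^*}|\le|\kappa-\kappa^*|/\sqrt{\kappa^*}=\OO(1/r)$,
and Lemma~\ref{lem:transport}(b) gives $Z-T^*=\OO(1/r)$. The formula for
$W_p$ follows because the monotone coupling is optimal.
\end{proof}

\subsection{Discrepancy, quadratic transport and entropy}

Let $\gamma_j$ be the $j$th cumulant of $Z$, and let
$\varepsilon=\gamma/6$. By part (iii),
\[
 Z-G=\varepsilon\He_2+\zeta,\qquad
 \zeta=\sum_{k\ge1}\zeta_k\He_k=\OO(1/r).
\]

\begin{lemma}[Hermite coefficients]\label{lem:hermite}
One has $\zeta_2=O(r^{-3/2})$ and $\gamma_4=O(1/r)$. For $k\ge4$,
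\begin{equation}\label{eq:hermite}
 \E\He_k(Z)=k!\,\zeta_{k-1}+48\varepsilon^2\mathbf 1_{k=4}
 +360\varepsilon^2\mathbf 1_{k=6}+O_k(r^{-3/2}).
\end{equation}
Moreover,
\begin{equation}\label{eq:second}
 W_2^2(Z)=\frac{\gamma^2}{18}+\frac{\gamma_4^2}{96}
 -\frac{\gamma^2\gamma_4}{18}+\frac{227\gamma^4}{3888}
 +\sum_{k\ge4}k!\,\zeta_k^2+O(r^{-5/2}).
\end{equation}
\end{lemma}

\begin{proof}
Take expectations in $\He_k(Z)=\sum_j\binom kj\He_{k-j}(G)(Z-G)^j$, using
\[
 \He_2^2=\He_4+4\He_2+2,\qquad \He_1\He_2=\He_3+2\He_1 .
\]
For $k\ge4$, the terms $j=1,2$ give \eqref{eq:hermite}. For $k=2$ and
$k=3$ we get
\begin{align*}
 0&=2\zeta_1+2\varepsilon^2+O(r^{-3/2}),\\
 6\varepsilon&=6(\varepsilon+\zeta_2)+6\varepsilon(6\zeta_3+2\zeta_1)
   +8\varepsilon^3+O(r^{-2}).
\end{align*}
Since $\E\He_4(Z)=\gamma_4$, it follows that
\begin{gather*}
 \zeta_1=-\varepsilon^2+O(r^{-3/2}),\qquad
 \zeta_3=\frac{\gamma_4}{24}-2\varepsilon^2+O(r^{-3/2}),\\
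 \zeta_2=-6\varepsilon\zeta_3+\tfrac23\varepsilon^3+O(r^{-2}).
\end{gather*}
As $\zeta_3=O(1/r)$, this gives the first two claims. Finally,
\begin{align*}
 W_2^2(Z)&=\zeta_1^2+2(\varepsilon+\zeta_2)^2+\sum_{k\ge3}k!\,\zeta_k^2\\
 &=2\varepsilon^2+6\zeta_3(\zeta_3-4\varepsilon^2)+\tfrac{11}3\varepsilon^4
 +\sum_{k\ge4}k!\,\zeta_k^2+O(r^{-5/2}),
\end{align*}
and substituting for $\zeta_3$ gives \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Since $\E[Z\kappa]=\gamma/2$, the remainder $\mathcal E$ is orthogonal to
$Z$. Thus $\mathsf S^2(Z)=\gamma^2/4+\E\mathcal E^2$, which is the first
formula. The second follows from \eqref{eq:second}.

For the lower bound on the entropy, let
$\phi(z)=\varepsilon\He_3(z)\mathbf 1_{|z|\le r^{1/6}}$. This function is
odd and is bounded by a universal constant. Since $Z=\OO(1)$, the
variational formula for entropy gives
\[
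 D(Z)\ge\E\phi(Z)-\log\E\cosh\phi(G)
 \ge\frac{\gamma^2}6-\frac{\gamma^2}{12}-\frac C{r^2}.
\]

For the upper bound, the relations $\varrho(T)u=\varphi$ and
$\E Z^2=\E G^2$ show that
\[
 D(Z)=-\E\log u=\E[\log U-\log\kappa].
\]
In \eqref{eq:uU} we have
$c_1=1-\frac12W_2^2(Z)=1-\varepsilon^2+O(r^{-2})$ and
$c_2=\varepsilon+O(r^{-3/2})$, while $|c_k|\le C/(r\sqrt{k!})$ for
$k\ge3$. By Jensen's inequality,
\[
 \E\log U\le\log\E[Ue^{-\varepsilon G}]
 =\frac{\varepsilon^2}2+\log\sum_{k\ge1}c_k(-\varepsilon)^{k-1}
 \le-\frac{\gamma^2}{24}+\frac C{r^2}.
\]
It remains to prove $-\E\log\kappa\le\gamma^2/8+C/r^2$.

Given $X$, the density of $Z$ is log-concave with variance $|B^\tp X|^2$,
so it is at most $C/|B^\tp X|$. By Jensen's inequality and
Theorem~\ref{thm:cited}(a),
\[
 \E\varrho(Z)^{1/2}=\int\varrho^{3/2}\le C\,\E|B^\tp X|^{-1/2}\le C .
\]
By \eqref{eq:omega}, $\omega(Z)\ge c\min\{F(Z),1-F(Z)\}$, where $F$ is the
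distribution function of $Z$. As $F(Z)$ is uniform, these two bounds give
$\|(\log\kappa)_-\|_2\le C$. Also $\Prob(\kappa<1/2)\le Cr^{-4}$, so this
event contributes $O(r^{-2})$. Taylor's formula on its complement gives
\[
 -\E\log\kappa\le\tfrac12\E(\kappa-1)^2-\tfrac13\E(\kappa-1)^3+Cr^{-2}.
\]
The first term is $\gamma^2/8+O(r^{-2})$. By part (iii),
$\E(\kappa-1)^3=\gamma^4/8+O(r^{-2})=O(r^{-2})$. Since
$1/8-1/24=1/12$, the proof is complete.
\end{proof}

\section{Models and sharpness}\label{sec:sharp}

\subsection{Gaussian and exponential models}

For standard Gaussian $X,Y$ and any $B$, one has $\gamma=0$ and
$\gamma_4=6/r$. By \eqref{eq:second},
$W_2^2(Z)\ge\frac38r^{-2}-Cr^{-5/2}$. The order $1/r$ of the remainder in
\eqref{eq:intro-cf} is therefore optimal.

Let $B=I_n$, and let all coordinates of $X$ and $Y$ be independent centered
exponential variables of variance one. Then $r=n$, $\gamma=4/\sqrt n$ and
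$\gamma_4=78/n$. Equality holds in Theorem~\ref{thm:main}(ii), so by part
(iv) the constants $4$, $8/9$ and $4/3$ in \eqref{eq:intro-main} are
optimal. Also $\E[\mathcal EZ^2]=\gamma_4/3-\gamma^2/2=18/n$, whence
$\mathsf S^2(Z)\ge4/n+c/n^2$. Define
\[
 \Psi(s)=\frac{s^2}{96}-\frac{8s}9+\frac{3632}{243},
 \qquad\text{so that}\qquad \Psi(78)=\frac{17473}{1944}.
\]
Dropping the nonnegative series in \eqref{eq:second}, we obtain
\begin{equation}\label{eq:lower}
 w_n\ge\frac89+\frac{\Psi(78)}n-\frac C{n^{3/2}} .
\end{equation}
Thus the inequalities $\mathsf S^2(Z)\le4/r$ and $W_2^2(Z)\le8/(9r)$ are
both false in general, and the necessary correction has order exactly
$r^{-2}$.

\subsection{The extremal problem for inner products}

\begin{theorem}[The Jiang--Lee--Vempala supremum]\label{thm:wn}
As $n\to\infty$,
\[
 \boxed{\,w_n=\frac89+\frac{17473}{1944\,n}+o\Bigl(\frac1n\Bigr).\,}
\]
\end{theorem}

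In this subsection $Z=\langle X,Y\rangle/\sqrt n$, and $K_j^X$ denotes the
$j$th cumulant tensor of $X$. We show that the series in
\eqref{eq:second} is negligible, and then locate $\gamma_4$ for nearly
extremal pairs.

\begin{lemma}[Higher cumulants]\label{lem:cumulants}
For $j\ge5$, $|\gamma_j|\le C_jn^{-3/2}$.
\end{lemma}

\begin{proof}
We first show that, for $a,b\ge1$, the tensor $K_{a+b}^X$ has norm at most
$C_{a+b}$ as an operator $(\R^n)^{\otimes a}\to(\R^n)^{\otimes b}$. Let
$\Lambda(\theta)=\log\E e^{\langle\theta,X\rangle}$, and define the
symmetric Appell tensors $P_a$ by
\[
 e^{\langle\theta,x\rangle-\Lambda(\theta)}
 =\sum_{a\ge0}\langle P_a(x),\theta^{\otimes a}\rangle/a! .
\]
They are centered for $a\ge1$. For a symmetric tensor $F$ one has
$\partial_i\langle P_a,F\rangle=a\langle P_{a-1},F_{i\,\cdots}\rangle$.
Induction and Theorem~\ref{thm:cited}(c) give
$\|\langle P_a(X),F\rangle\|_2\le C_a\|F\|_{\HS}$. Hence the operator
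$\E[P_a(X)\otimes P_b(X)]$ has norm at most $C_aC_b$. Its generating
function is $\exp(\Lambda(\theta+\eta)-\Lambda(\theta)-\Lambda(\eta))$. It
is therefore a sum of products of cumulant tensors, over the partitions of
the $a+b$ positions in which every block meets both groups. The one-block
partition gives $K^X_{a+b}$, and the other terms are tensor products of
operators of lower order. The claim follows by induction on $a+b$. In
particular, $\|K_j^X\|_{\HS}\le C_j\sqrt n$.

Now expand
$\E\langle X,Y\rangle^j=\langle\E X^{\otimes j},\E Y^{\otimes j}\rangle$
in cumulant tensors. The terms are indexed by pairs of partitions of
$\{1,\dots,j\}$ without singletons. A pair defines a bipartite multigraph
whose vertices are the blocks and whose edges are the $j$ positions. Each
term factors over connected components, so $n^{j/2}\gamma_j$ is the sum of
the terms with a connected graph.

Order the vertices of such a graph and contract the tensors in that order.
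Call a vertex a source if it has no earlier neighbor, and a sink if it has
no later one. A source or a sink costs its Hilbert--Schmidt norm, and every
other vertex acts as a bounded operator. The term is thus $O_j(n^{s/2})$,
where $s$ is the number of sources and sinks. It suffices to find an order
with $s\le j-3$.

If each side has at most two vertices, as always happens for $j=5$, the
graph has a Hamiltonian path, and we get $s=2$. Otherwise $j\ge6$. Root a
spanning tree at one of its leaves, and let parents precede children. There
is then one source. The sinks are pairwise nonadjacent, have degree at
least two, and do not meet the first edge of the tree. Hence
$s\le1+\lfloor(j-1)/2\rfloor\le j-3$.
\end{proof}

\begin{lemma}[High Hermite modes]\label{lem:tail}
Uniformly in $X$ and $Y$, $\sum_{k\ge4}k!\,\zeta_k^2=o(n^{-2})$.
\end{lemma}

\begin{proof}
The moment $\E\He_k(Z)$ is a sum of products of cumulants, over the
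partitions of $\{1,\dots,k\}$ into blocks of size at least three. For
$k\ge5$, Lemmas~\ref{lem:hermite} and~\ref{lem:cumulants} show that it
equals $10\gamma^2\mathbf 1_{k=6}+O_k(n^{-3/2})$. Since
$10\gamma^2=360\varepsilon^2$, formula \eqref{eq:hermite} gives
$\zeta_k=O_k(n^{-3/2})$ for each $k\ge4$.

Take any sequence of pairs with $n\to\infty$, and put $g_n=n(T-T^*)$, with
$T^*$ as in \eqref{eq:lognormal}. The proof of
Theorem~\ref{thm:main}(iii) shows that $g_n$ and $n(\kappa-\kappa^*)$ are
$\OO(1)$. In particular $|U-U^*|\le C/(n\varphi)$. On each compact
interval, $U$ is therefore bounded below for large $n$, and
\[
 g_n'=n\,\frac{\kappa-\kappa^*-u^*(U-U^*)}U
\]
is bounded in $L^2$ there. Together with the $L^4$ bound on $g_n$, this
makes $(g_n)$ relatively compact in $L^2(\varphi)$. Each Hermite
coefficient of $g_n$ of order at least four tends to zero. By compactness,
the projection of $g_n$ onto these orders tends to zero in norm. The same
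projection of $T^*$ has norm $O(n^{-3/2})$, and the lemma follows.
\end{proof}

\begin{lemma}[Nearly maximal skewness]\label{lem:stability}
Let $X,Y$ be regular, and suppose that $n^{3/2}\gamma\ge4n-C_0$. Then, with
$C'$ depending only on $C_0$,
\[
 30-C'n^{-1/2}\le n\gamma_4\le78+C'n^{-1/2}.
\]
\end{lemma}

\begin{proof}
In this proof $O(1)$ refers to the Hilbert--Schmidt norm, and all implied
constants may depend on $C_0$. We have
$n^{3/2}\gamma=\langle K_3^X,K_3^Y\rangle$, and both tensors have squared
norm at most $4n$ by Corollary~\ref{cor:low}. Hence both squared norms are
$4n+O(1)$, and $K_3^X-K_3^Y=O(1)$.

Regard $K=K_3^X$ as a map $\R^n\to\R^{n\times n}$. By \eqref{eq:letwin},
its operator norm is at most $\sqrt8$. Put $\Delta=\tau_X-I$ and
$P=XX^\tp-I$. By \eqref{eq:third}, the projection of $\Delta$ onto linear
functions of $X$ is $KX/2$. Lemma~\ref{lem:h} gives
\[
 \E\|\Delta-KX/2\|_{\HS}^2\le n-\|K\|_{\HS}^2/4=O(1).
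\]
The dual form of \eqref{eq:letwin} is $\|\E[gP]\|_{\HS}^2\le8\E g^2$. Thus
\[
 \E[\Delta\otimes P]=\tfrac12KK^*+O(1),\qquad
 \E[\Delta\otimes\Delta]=\tfrac14KK^*+O(1).
\]
The difference of the left sides has entries
$\E[\tau_{ij}(X_kX_l-\tau_{kl})]$, where $\tau=\tau_X$. Applying
\eqref{eq:ibp} to the field $X_l(\tau_{ij}e_k-\tau_{ik}e_j)$ shows that it
is symmetric in $j,k$, and hence in all four indices. So $KK^*$ is within
$O(1)$ of a fully symmetric tensor. The Stein identity gives
\[
 (K_4^X)_{ijkl}=\E[\Delta_{ij}P_{kl}]+\E[\Delta_{ik}P_{jl}]
 +\E[\Delta_{il}P_{jk}],
\]
and therefore $K_4^X=\frac32KK^*+O(1)$. The same argument applies to $Y$.
Since $K_3^Y=K+O(1)$ and the operator norms are bounded, also
$K_4^Y=\frac32KK^*+O(1)$.

In an eigenbasis of $K^*K$, its eigenvalues $\theta_i$ are the row sums of
the matrix $\mathsf m$ of Corollary~\ref{cor:low}. Hence
$\sum\theta_i^2\le16n$. Since $\sum\theta_i=4n+O(1)$, Cauchy--Schwarz gives
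$\|KK^*\|_{\HS}^2=\sum\theta_i^2=16n+O(1)$. Consequently
$\langle K_4^X,K_4^Y\rangle=36n+O(\sqrt n)$. Expanding the fourth moments
in cumulants, we find
\[
 n^2\gamma_4=\langle K_4^X,K_4^Y\rangle+3\Var|X|^2+3\Var|Y|^2-6n .
\]
Both variances lie in $[0,8n]$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wn}]
The lower bound is \eqref{eq:lower}. For each $n$ choose a regular pair
with $nW_2^2(Z)\ge w_n-n^{-2}$. Replacing $X$ by $-X$ if necessary, assume
$\gamma\ge0$. For large $n$, \eqref{eq:lower} gives $nW_2^2(Z)\ge8/9$.
Parts (ii) and (iv) of Theorem~\ref{thm:main} then give
$4n-C\le n^{3/2}\gamma\le4n$. By \eqref{eq:second} and
Lemma~\ref{lem:tail},
\[
 nW_2^2(Z)\le\frac89+\frac{\Psi(n\gamma_4)+o(1)}n .
\]
The function $\Psi$ is convex and $\Psi(30)<0<\Psi(78)$. By
Lemma~\ref{lem:stability}, $\Psi(n\gamma_4)\le\Psi(78)+o(1)$.
\end{proof}

\section{Conclusion and qualifications}\label{sec:end}

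Up to $O(r^{-2})$, the squared Stein discrepancy, the squared Wasserstein
distance and the relative entropy of a log-concave bilinear form are fixed
multiples of its squared skewness. The bound $\gamma^2\le16/r$, attained by
products of exponentials, then determines the three optimal leading
constants.

Two questions remain open. First, the least $C_*$ such that
$W_2^2(Z)\le C_*/r$ for all $X,Y,B$ is not determined: we have shown only
that $8/9<C_*\le9$, and we have not estimated the constant $C$ in
\eqref{eq:intro-main}. Second, Theorem~\ref{thm:wn} shows that the
exponential pair is extremal up to $o(1/n)$, but does not show that it is
an exact maximizer in any fixed dimension.

\begin{thebibliography}{99}\small

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux,
\emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BaK} K.~Balasubramanian and S.~Kasiviswanathan,
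A dimension-free bound on the Poincar\'e constant of isotropic log-concave
measures, arXiv:2610.07728.

\bibitem{BK} F.~Barthe and B.~Klartag,
Spectral gaps, symmetries and log-concave perturbations,
\emph{Bull. Hellenic Math. Soc.} 64 (2020).

\bibitem{BKL} P.~Bizeul, B.~Klartag, and J.~Lehec,
Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture,
arXiv:2610.05474.

\bibitem{Bobkov} S.~G. Bobkov,
Berry--Esseen bounds and Edgeworth expansions in the central limit theorem
for transport distances, \emph{Probab. Theory Related Fields} 170 (2018).

\bibitem{BCG} S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze,
Rate of convergence and Edgeworth-type expansion in the entropic central
limit theorem, \emph{Ann. Probab.} 41 (2013).

\bibitem{BS} H.~Brezis and W.~A. Strauss,
Semi-linear second-order elliptic equations in $L^1$,
\emph{J. Math. Soc. Japan} 25 (1973).

\bibitem{CW} A.~Carbery and J.~Wright,
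Distributional and $L^q$ norm inequalities for polynomials over convex
bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001).

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li, and H.-Q. Li,
The Coulhon--Duong conjecture for the Riesz transform on complete
Riemannian manifolds, arXiv:2609.23503.

\bibitem{CK} Y.~Chen and B.~Klartag,
Digesting the proof of the sharp thin-shell inequality, arXiv:2607.23307.

\bibitem{CEK} D.~Cordero-Erausquin and B.~Klartag,
Moment measures, \emph{J. Funct. Anal.} 268 (2015).

\bibitem{Fathi} M.~Fathi,
Stein kernels and moment maps, \emph{Ann. Probab.} 47 (2019).

\bibitem{FM} M.~Fathi and D.~Mikulincer,
Stability estimates for invariant measures of diffusion processes, with
applications to stability of moment measures and Stein kernels,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 23 (2022).

\bibitem{Hu} X.~Hu,
The optimal rate in the averaged random-marginal central limit theorem for
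log-concave measures, arXiv:2608.01081.

\bibitem{JLV} H.~Jiang, Y.~T. Lee, and S.~S. Vempala,
A generalized central limit conjecture for convex bodies, in
\emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.
2266, Springer, 2020.

\bibitem{Klartag} B.~Klartag,
Logarithmically-concave moment measures I, in \emph{Geometric Aspects of
Functional Analysis}, Lecture Notes in Math. 2116, Springer, 2014.

\bibitem{Kolesnikov} A.~V. Kolesnikov,
Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of
log-concave measures, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).

\bibitem{LNP} M.~Ledoux, I.~Nourdin, and G.~Peccati,
Stein's method, logarithmic Sobolev and transport inequalities,
\emph{Geom. Funct. Anal.} 25 (2015).

\bibitem{Letwin} B.~Letwin,
The KLS constant is $O(\log^{1/4}n)$, arXiv:2607.24164.

\bibitem{Liu} T.~Liu,
Stein kernels and normal approximation for log-concave bilinear forms,
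arXiv:2608.27657.

\bibitem{NP} I.~Nourdin and G.~Peccati,
The optimal fourth moment theorem, \emph{Proc. Amer. Math. Soc.} 143
(2015).

\bibitem{OSS} Y.~Ouyang, D.~Spector, and C.~B. Stockdale,
A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on
$\R^n$, arXiv:2608.18068.

\bibitem{Rio} E.~Rio,
Asymptotic constants for minimal distance in the central limit theorem,
\emph{Electron. Commun. Probab.} 16 (2011).

\end{thebibliography}

\end{document}
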